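# Proof that integrability attracts adiabatic flows in the Ising chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Polkovnikov observed in short spin chains that the directions minimizing the regularized quantum geometric tensor lead to integrable lines, and they proposed a scaling form for the tensor near those lines. We prove both statements in the thermodynamic limit for the Ising chain with a noncritical transverse field $g$ and a weak longitudinal field $h$. The proof also covers generic finite-range perturbations that are odd under the spin flip. As the frequency cutoff $\mu$ tends to zero, $\mu$ times the tensor per site converges to $\frac\pi2\,\mathrm{diag}(\Gamma h^2/\mu^2,\Phi)$ for every value of $h/\mu$, where $\Gamma$ and $\Phi$ are positive constants of the free chain. The flows therefore approach the integrable line at right angles and turn at $|h|=\mu\sqrt{\Phi/\Gamma}$. No ergodicity assumption is made. The main step is to control infinite-temperature correlations beyond times of order $1/h$, although the perturbation is nonlocal in the fermions.

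## I. Introduction

Integrable and ergodic systems are usually told apart by their level statistics and by eigenstate thermalization [1]. The crossover between them is seen more sensitively in the fidelity susceptibility $\chi$ of excited states, regularized with a frequency cutoff $\mu$ [2,3]. With several couplings, $\chi$ becomes a metric, the quantum geometric tensor (QGT). The curves that follow its smallest eigendirection are called adiabatic flows [4,5].

Kim and Polkovnikov [5] found that these flows run into integrable lines and turn sharply on reaching them. For the Ising chain in a longitudinal field $h$, they proposed the scaling form $\chi=(L/\mu)f(h/\mu)$. Their evidence was exact diagonalization for $L\le20$, together with the lowest-order estimates $\chi_g\sim h^2/\mu^3$ and $\chi_h\sim1/\mu$. Later work on susceptibilities near integrability [6–8] relies on numerics and phenomenological line shapes. We know of no proof of the attraction in an extensive many-body system.

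The difficulty is that the turn occurs at $h\sim\mu$, so it is decided at times of order $1/h$. In a chain, comparison with the free dynamics through Lieb–Robinson bounds gives an error of order $ht^2$ and stops at $t\sim h^{-1/2}$ [9]. Longer times have been reached for interactions that are polynomials of low degree in fermions [10–12]. The longitudinal field is not of this kind, because it carries a Jordan–Wigner string.

In this work we first show that the relevant correlation functions stay close to those of the free chain, after integration over time, up to $t=T$ with $|h|T=(\ln T)^{1/3}$ (Theorem 1). The proof uses two known ideas. One is the semiclassical picture of Sachdev and Young [13], in which a spin changes sign whenever a quasiparticle passes it. The other is a truncated Duhamel expansion whose remainder is bounded by unitarity, as in Erdős and Yau [14]. The new ingredient is a bound on multi-time spin correlators that holds for every ordering of the operators.

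Our second result is the exact scaling function of the QGT (Theorem 2). It proves the scaling hypothesis of Ref. [5] near the line $h=0$, and it implies that this line attracts the flows.

## II. QGT in the thermodynamic limit

For a ring of $L$ spins, the regularized tensor per site is

$$
G_{ij}=\frac1{L2^L}\,\mathrm{Re}\sum_{m,n}\frac{\omega_{mn}^2}{(\omega_{mn}^2+\mu^2)^2}\langle n|\partial_iH|m\rangle\langle m|\partial_jH|n\rangle ,
\tag{1}
$$

where $\omega_{mn}$ are the energy differences. We average over all eigenstates and take $L\to\infty$ at fixed $\mu$. The kernel in Eq. (1) is the Fourier transform of $(1-\mu|t|)e^{-\mu|t|}/4\mu$, so the limit exists by the Lieb–Robinson bound [15] and dominated convergence.

Let $\tau$ be the normalized trace. Extensive observables $A=\sum_xa_x$ with traceless, exponentially localized densities generate a Hilbert space with inner product $\langle A,B\rangle=\sum_x\tau(a_x^\dagger b_0)$. The Heisenberg evolution acts on it as a unitary group $e^{it\mathcal L}$, with $\mathcal LA=[H,A]$ [16]. In this notation,

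$$
G_{ij}=\mathrm{Re}\langle\mathcal A_i,\mathcal A_j\rangle,\qquad \mathcal A_i=\frac{\mathcal L}{\mathcal L^2+\mu^2}\,\partial_iH .
\tag{2}
$$

The eigenvalues of $G$ are $\chi_{\min}$ and $\chi_{\max}$, and the flows follow the eigenvector of $\chi_{\min}$.

## III. The model

We consider

$$
H=H_0+hV,\qquad H_0=\sum_xZ_xZ_{x+1}+g\sum_xX_x,\qquad V=\sum_xv_x .
$$

Here $v_x$ are the translates of a Hermitian operator of finite support that is odd under $\prod_xX_x$. The Ising model of Ref. [5] has $v_x=Z_x$. Throughout, $g$ lies in a compact interval $I\subset(0,\infty)\setminus\{1\}$. The positive constants $c,C$ depend only on $I$ and $v$, and may change from line to line.

Introduce two Majorana operators in each cell $y$,

$$
\gamma_{y,1}=\Big(\prod_{i<y}X_i\Big)Y_y,\qquad \gamma_{y,2}=\Big(\prod_{i\le y}X_i\Big)Z_{y+1},
$$

and write $\gamma(f)=\sum f_{y,i}\gamma_{y,i}$. Then $[H_0,\gamma(f)]=\gamma(Kf)$, where in momentum space

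$$
K(k)=\begin{pmatrix}0&\zeta\\ \bar\zeta&0\end{pmatrix},\qquad \zeta=2i(1-ge^{-ik}).
$$

The eigenvalues are $\pm\varepsilon(k)$ with $\varepsilon=|\zeta|>0$. The eigenprojections $\Pi_\pm(k)$ are analytic.

The integrability-preserving deformation splits as

$$
\partial_gH=Q+[H_0,A],\qquad [H_0,Q]=0 .
\tag{3}
$$

Here $Q$ and $A$ are the fermion bilinears with one-particle symbols $(\partial_g\varepsilon)K/\varepsilon$ and $[K,\partial_gK]/4\varepsilon^2$. Both have exponentially localized densities. The perturbation changes the charge $Q$ at the rate $hJ$, where

$$
J=i[V,Q]=\sum_xj_x,\qquad j_x=i[v_x,Q].
$$

## IV. Spectral functions at integrability

Let $\alpha^h_t$ be the Heisenberg evolution of $H$. For $a,b\in\{v,j\}$ define

$$
C^h_{ab}(t)=\sum_x\tau\big(\alpha_t^h(a_x)\,b_0\big).
$$

The scaling function will involve two zero-frequency spectral densities of the free chain,

$$
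\Phi=\int_{-\infty}^\infty\frac{dt}{2\pi}\,C^0_{vv}(t),\qquad \Gamma=\int_{-\infty}^\infty\frac{dt}{2\pi}\,C^0_{jj}(t).
$$

**Proposition 1.** *We have $|C^0_{ab}(t)|\le Ce^{-c|t|}$. The functions $\Phi$ and $\Gamma$ are continuous in $g$ and nonnegative, and $\Phi>0$ implies $\Gamma>0$.*

The proof is in Appendix A.

For the longitudinal field, $\Phi$ follows from a classical exact result [17,18]. At infinite temperature $\tau(\alpha_t^0(Z_x)Z_0)=0$ for $x\ne0$, and the autocorrelation is a Gaussian times a theta function. In our units,

$$
\tau(\alpha_t^0(Z_0)Z_0)=e^{-\beta t^2/2}\,\frac{\sum_n\mathsf q^{n^2}e^{i\omega_nt}}{\sum_n\mathsf q^{n^2}},\qquad
\beta=4\lambda^2\Big(1-\frac{\mathbf E}{\mathbf K}\Big),\quad \omega_n=\frac{2\pi\lambda n}{\mathbf K}.
$$

Here $\lambda=\max(1,g)$, while $\mathbf K,\mathbf E$ and $\mathsf q$ are the complete elliptic integrals and the nome of modulus $\min(g,1/g)$. The index $n$ runs over $\mathbb Z$ for $g<1$ and over $\mathbb Z+\frac12$ for $g>1$. This is the infinite-temperature solution of the Toda equations (37) of Ref. [19], with couplings $2$ and $2g$. Hence

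$$
\Phi=\frac1{\sqrt{2\pi\beta}}\,\frac{\sum_n\mathsf q^{n^2}e^{-\omega_n^2/2\beta}}{\sum_n\mathsf q^{n^2}}>0 .
\tag{4}
$$

Positivity is also generic. For fixed $g$ and fixed support, $\Phi$ is a nonnegative quadratic form in $v$, and Eq. (4) shows that it is not identically zero. It therefore vanishes only on a proper linear subspace of the odd perturbations.

## V. Dynamics and geometry close to integrability

**Theorem 1.** *For all sufficiently large $T$, all $g\in I$, all $|h|\le(\ln T)^{1/3}/T$ and $a,b\in\{v,j\}$,*

$$
\int_{-T}^Tdt\,\big|C^h_{ab}(t)-C^0_{ab}(t)\big|\le T^{-1/150}.
$$

The proof occupies Appendices B and C, and its idea is as follows. The $n$th term of the Dyson series contains $n$ spins spread over a space-time region of area $T^2$. At infinite temperature, their correlator is negligible unless every spin has a close neighbor. Pairing reduces the size of the term from $(hT^2)^n/n!$ to $(ChT/\sqrt n)^n$, which is summable for any value of $hT$. The commutator structure then supplies an additional negative power of $T$.

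**Theorem 2.** *Let $\ell=\ln(1/\mu)$, $\xi=h/\mu$ and $\delta=\exp(-\ell^{1/12}/3)$. As $\mu\to0$, uniformly in $g\in I$ and $|\xi|\le\ell^{1/4}$,*

$$
\mu\begin{pmatrix}G_{gg}&G_{gh}\\G_{hg}&G_{hh}\end{pmatrix}
=\frac\pi2\begin{pmatrix}\Gamma\xi^2&0\\0&\Phi\end{pmatrix}+O(\delta).
\tag{5}
$$

*Proof.* We have $\mathcal LQ=-ihJ$ and $[H_0,A]=\mathcal LA-h[V,A]$. Equations (2) and (3) then give

$$
\mathcal A_g=-\frac{ih}{\mathcal L^2+\mu^2}J+E,\qquad
\|E\|\le\|A\|+\frac{|h|}{2\mu}\|[V,A]\|\le C(1+|\xi|).
$$

Put $F_n(u)=u^n/(1+u^2)^2$. Leaving $E$ aside, we obtain

$$
\mu G_{gg}=\frac{\xi^2}\mu\langle J,F_0(\mathcal L/\mu)J\rangle,\quad
\mu G_{gh}=\frac\xi\mu\,\mathrm{Re}\,i\langle J,F_1(\mathcal L/\mu)V\rangle,\quad
\mu G_{hh}=\frac1\mu\langle V,F_2(\mathcal L/\mu)V\rangle .
\tag{6}
$$

Write $F_n(u)=\int f_n(s)e^{-ius}ds$, with

$$
f_0=\tfrac14(1+|s|)e^{-|s|},\qquad f_1=\tfrac i4se^{-|s|},\qquad f_2=\tfrac14(1-|s|)e^{-|s|}.
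$$

Each matrix element in Eq. (6), divided by $\mu$, equals $\int f_n(\mu t)C^h_{ab}(t)\,dt$.

Set $M=\ell^{1/12}$ and $T=M/\mu$. Then $|h|T\le(\ln T)^{1/3}$, so Theorem 1 applies. Use a smooth cutoff to split $f_n$ into a part supported in $|s|\le M$ and a tail supported in $|s|\ge3M/4$. By Theorem 1 and Proposition 1, the first part contributes

$$
f_n(0)\int C^0_{ab}(t)\,dt+O(\mu+T^{-1/150}).
$$

The Fourier transform of the tail is bounded by $Ce^{-M/2}/(1+u^2)$. To estimate its contribution, note that

$$
\frac1{1+u^2}\le C\,\frac{4(u-\sin u)}{u^3}=C\int_{-1}^1(1-|s|)^2e^{-ius}ds .
$$

Consequently,

$$
\frac1\mu\Big\langle V,\frac1{1+\mathcal L^2/\mu^2}V\Big\rangle\le C\int_{-1/\mu}^{1/\mu}|C^h_{vv}(t)|\,dt\le C,
$$

and the same holds for $J$. By the Cauchy–Schwarz inequality, each tail contributes $O(e^{-M/2})$.

The values $f_0(0)=f_2(0)=\frac14$ and $f_1(0)=0$ give the matrix in Eq. (5), with an error $O((1+\xi^2)e^{-M/2})=O(\delta)$. Restoring $E$ changes $\mu G$ by $O(\sqrt\mu\,(1+\xi^2))$, which is smaller. ∎

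The scaling functions conjectured in Ref. [5] are thus

$$
f_{\min}(\xi)=\tfrac\pi2\min(\Gamma\xi^2,\Phi),\qquad f_{\max}(\xi)=\tfrac\pi2\max(\Gamma\xi^2,\Phi).
$$

The lowest-order estimates turn out to be exact at every finite $\xi$. In particular, $f_{\max}$ has no maximum. In the thermodynamic limit, the peak of $\chi_{\max}$ as a function of $h$ must therefore move to infinite $h/\mu$ as $\mu\to0$.

## VI. Flow diagram

Suppose that $\Phi>0$ on $I$. By Eq. (4), this always holds for the longitudinal field. Proposition 1 then shows that

$$
h_c(g)=\mu\sqrt{\Phi/\Gamma}
$$

lies between $c\mu$ and $C\mu$.

**Corollary.** *Fix $0<\eta<1$. The following statements hold for all sufficiently small $\mu$, with constants that may depend on $\eta$.*

1. *For $(1+\eta)h_c\le|h|\le\mu\ell^{1/4}$, the minimal direction is perpendicular to the line $h=0$, up to an angle $O(\delta)$. The anisotropy is $\chi_{\max}/\chi_{\min}=(h/h_c)^2(1+O(\delta))$.*
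2. *Every flow line through a point $(g_0,h_0)$ of this region, with $g_0$ in a fixed compact subset of the interior of $I$, reaches $|h|=(1+\eta)h_c$. On the way, $g$ changes by only $O(\delta|h_0|)$.*
3. *For $|h|\le(1-\eta)h_c$, the minimal direction is parallel to the line $h=0$, up to an angle $O(\delta)$. That line is itself a flow line.*

*Proof.* In both regions, the diagonal entries in Eq. (5) differ by at least $c\eta$, while the error is $O(\delta)$. This gives the directions and the anisotropy. In the first region the flow obeys $dg/dh=O(\delta)$, and integration gives statement 2. At $h=0$, spin-flip symmetry makes $G_{gh}$ vanish exactly. ∎

This is the attraction described in Ref. [5]. The flows arrive at right angles from distances that are arbitrarily large compared with $h_c$. They change direction in a layer around $|h|=h_c$ whose relative width tends to zero, and $h_c$ itself vanishes with the cutoff.

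## VII. Conclusions and outlook

We proved that the free-fermion line of the Ising chain attracts adiabatic flows in the thermodynamic limit, and we found the scaling function of the QGT near it. The attraction does not require thermalization. It follows from the initial golden-rule drift of the charge $Q$, which Theorem 1 controls for long enough.

The result covers the whole scaling window and extends logarithmically beyond it. It does not reach the scale $h\sim\sqrt\mu$, where the golden rule suggests that the peak of $\chi$ lies. It also excludes the critical field $g=1$, the line $g=0$, the coupled XXZ chain of Ref. [5], and cutoffs comparable to the level spacing. The global phase diagrams of Ref. [5] therefore remain numerical results.

## Appendix A: Gaussian operators and two-point functions

Call a unitary $\mathcal G$ Gaussian if $\mathcal G\gamma(f)\mathcal G^\dagger=\gamma(Of)$ for a real orthogonal $O$. Then

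$$
|\tau(\mathcal G)|\le\exp\big(-\|1-O\|_{\rm HS}^2/16\big).
\tag{A1}
$$

To see this, consider first a finite open chain. If $\det O=-1$, then $\mathcal G$ is odd and its trace vanishes. Otherwise $O$ is a sum of plane rotations by angles $\theta_i$. In that case $|\tau(\mathcal G)|=\prod|\cos(\theta_i/2)|$ and $\|1-O\|^2_{\rm HS}=8\sum\sin^2(\theta_i/2)$, which gives (A1).

For the operators used below, $\mathcal G$ converges in norm and $O$ converges strongly as the chain grows. The bound survives this limit by Fatou's lemma. We identify even spin operators with even fermion operators throughout.

For a space-time point $p=(x,t)$, write $|p|=|x|+|t|$ and $a(p)=\alpha^0_t(a_x)$. The spin $Z(p)$ is Gaussian, with rotation

$$
S_p=U_pSU_p^\dagger,\qquad U_p=e^{-ikx+itK(k)} .
$$

Here $S=+1$ on the cells $y<0$ and $S=-1$ on the cells $y\ge0$.

Both $v_x$ and $j_x$ are linear combinations of *dressed spins* $Z_x\Lambda$, where $\Lambda$ is a product of a bounded, even number of Majoranas. The coefficients decay exponentially with the range of $\Lambda$ around $x$. Conjugation by $\Lambda$ is a reflection of bounded rank. In a product of $n$ dressed spins, the dressings thus change $O$ by an operator of rank at most $Cn$ and norm at most 2. By (A1), for $a_i\in\{v,j\}$,

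$$
|\tau(a_1(p_1)\cdots a_n(p_n))|\le C^n\exp\big(-c\|1-S_{p_1}\cdots S_{p_n}\|_{\rm HS}^2\big).
\tag{A2}
$$

In this appendix only, we also allow evolution with $Q$ for a time $t'$. Then $p=(x,t,t')$, and $U_p$ has eigenphases $\phi_\pm=-kx\pm(t\varepsilon+t'\partial_g\varepsilon)$. Equation (A2) is unchanged.

**Lemma 1.** *$\|S_p-S\|_{\rm HS}^2\ge c|p|-C$.*

*Proof.* Let $u_z$ be the squared Hilbert–Schmidt norm of the $z$th Fourier coefficient of $U_p(k)$. Counting the pairs of cells on opposite sides of the cut gives

$$
\|S_p-S\|_{\rm HS}^2=\|[U_p,S]\|_{\rm HS}^2=4\sum_z|z|u_z .
$$

Since $\partial_g\varepsilon=\varepsilon/2g+2(g^2-1)/g\varepsilon$, the functions $1$, $\varepsilon'$ and $\partial_g\varepsilon'$ are linearly independent for $g\neq1$. Parseval's identity therefore gives

$$
\sum z^2u_z\ge c\int\sum_\pm(\phi_\pm')^2dk-C\ge c|p|^2-C,\qquad \sum z^4u_z\le C(1+|p|)^4 .
$$

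The claim follows from Hölder's inequality, $\sum z^2u_z\le(\sum|z|u_z)^{2/3}(\sum z^4u_z)^{1/3}$. ∎

*Proof of Proposition 1.* Lemma 1 and (A2) give $|\tau(a(p)b_0)|\le Ce^{-c|p|}$. This proves the decay and, by dominated convergence, the continuity in $g$.

Let $V_T=\int_0^T\alpha^0_t(V)\,dt$, and define $J_T$ in the same way. As $T\to\infty$,

$$
\frac{\|V_T\|^2}{2\pi T}\to\Phi,\qquad \frac{\|J_T\|^2}{2\pi T}\to\Gamma,\qquad \frac{\langle e^{it'\mathcal L_Q}V_T,V_T\rangle}{2\pi T}\to\Psi(t'),
$$

where $\mathcal L_Q=[Q,\cdot\,]$ and $|\Psi(t')|\le Ce^{-c|t'|}$. In particular, $\Phi,\Gamma\ge0$. Since $\|(e^{it'\mathcal L_Q}-1)V_T\|\le|t'|\,\|J_T\|$, we obtain

$$
2\big(\Phi-\mathrm{Re}\,\Psi(t')\big)\le t'^2\,\Gamma .
$$

If $\Phi>0$, the left side is positive for large $t'$. ∎

## Appendix B: Multi-point functions

### 1. Semiclassical approximation

The ray of momentum $k$ in band $\sigma=\pm$ that passes through $p$ starts at $y_p(k,\sigma)=x-\sigma t\varepsilon'(k)$. Define the Fourier multiplier

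$$
s_p=\sum_\sigma\mathrm{sgn}\big(y_p(k,\sigma)\big)\,\Pi_\sigma(k).
$$

These multipliers commute with one another and square to one.

Let $P_w$ project onto the *window* of cells $-w\le y<w$, which contains $4w$ basis vectors $e$. Let $\|f\|_{\rm v}$ be the supremum plus the total variation of the Fourier transform of $f$.

**Lemma 2.** *For $|p|\ge1$, $\rho\ge1$, and a basis vector $e_0$ in cell $0$,*

$$
\text{(a)}\ \ \|(S_p-s_p)f\|\le\frac{C\|f\|_{\rm v}}{|p|^{1/6}},\qquad
\text{(b)}\ \ |\langle U_pe_0,f\rangle|\le\frac{C\|f\|_{\rm v}}{|p|^{1/3}},\qquad
\text{(c)}\ \ \|(1-P_\rho)f\|\le\frac{C\|f\|_{\rm v}}{\rho^{1/2}}.
$$

*Proof.* The function $\varepsilon''=16g(\cos k-g)(1-g\cos k)/\varepsilon^3$ has exactly two zeros, and both are simple. Thus $\varepsilon'$ has two monotone pieces, and for $\eta>0$

$$
\big|\{k:|y_p(k,\sigma)|\le\eta|p|\}\big|\le C\eta^{1/2}.
\tag{B1}
$$

Take $\eta=|p|^{-2/3}$. Split $f=f_0+f_++f_-$ according to whether $|y_p|\le\eta|p|$ or $\pm y_p>\eta|p|$. By (B1), $\|f_0\|\le C\|f\|_{\rm v}\eta^{1/4}$.

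The amplitude of $U_p^\dagger f_+$ in cell $z$ is an oscillatory integral whose phase has derivative $z+y_p$. For $z\ge0$, integration by parts on the monotone pieces bounds it by $C\|f\|_{\rm v}/(z+\eta|p|)$. Summing the squares gives

$$
\|(S_p-1)f_+\|\le C\|f\|_{\rm v}(\eta|p|)^{-1/2}.
$$

The same bound holds for $(S_p+1)f_-$, and (a) follows.

At $z=0$, the same splitting gives the bound $C\|f\|_{\rm v}(\eta^{1/2}+1/\eta|p|)$, which is (b). Finally, the Fourier coefficients of a function of bounded variation decay as $1/|z|$, which gives (c). ∎

A product $s$ of at most $n$ multipliers has at most $2n$ jumps in each band. Hence $\|se\|_{\rm v}\le C\rho$ for $e$ in a window $\rho\ge n$. Let $O'$ be a product of at most $n$ reflections $S_p$ with $|p|\ge R'$, and let $s'$ be the product of their multipliers. Replacing one factor at a time by Lemma 2(a) gives

$$
\|(O'-s')e\|\le C\rho^2R'^{-1/6},\qquad \|(O'-s')P_\rho\|\le C\rho^{5/2}R'^{-1/6}.
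\tag{B2}
$$

### 2. Pairing bound

For large $T$, set

$$
w_1=\lceil\ln^3T\rceil,\qquad r=w_1^{66},\qquad R=T^{1/10}.
$$

A point of a configuration is *lone* if it is farther than $r$ from all the others. If there is no lone point, we join points at distance at most $R$ and call the connected components *clusters*. A cluster of two points is a *pair*, and its separation $q$ satisfies $|q|\le r$. Define

$$
\varpi=\begin{cases}e^{-cw_1}&\text{if there is a lone point},\\[2pt] \prod_{\rm pairs}e^{-c|q|}&\text{otherwise}.\end{cases}
$$

This weight does not depend on the order of the points.

**Lemma 3.** *For $n\le3\ln T$ and $a_i\in\{v,j\}$, we have $|\tau(a_1(p_1)\cdots a_n(p_n))|\le C^n\varpi$.*

*Proof.* By (A2), we need a lower bound on $\|1-O\|_{\rm HS}$, where $O=S_{p_1}\cdots S_{p_n}$.

*Step 1: reduction to multipliers.* Consider a lone point with window $w=w_1$, or a pair with window $w=r^3$. Move the lone point, or the member of the pair that stands further right in the product, to the origin. All points outside the lone point or pair are then at distance at least $w^{66}$. For a pair, write

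$$
O=O_1S_qO_2SO_3,\qquad \tilde O=s_1S_qs_2Ss_3,
$$

where $s_i$ is the multiplier of $O_i$. For a lone point, omit the factors $S_qO_2$ and $S_qs_2$.

Let $e$ lie in the window $w$. By (B2), we may replace $O_3e$ by $s_3e$ and $O_1^\dagger e$ by $s_1e$, with errors $O(1/w)$. By Lemma 2(c), the part of $Ss_3e$ outside the window $\rho=w^4$ has norm $O(1/w)$. Inside that window, (B2) replaces $O_2$ by $s_2$ with the same error. Thus $\langle e,Oe\rangle=\langle e,\tilde Oe\rangle+O(1/w)$. Summing over the $4w$ vectors gives

$$
\|(1-O)P_w\|_{\rm HS}^2=2\sum_e\big(1-\mathrm{Re}\langle e,Oe\rangle\big)=\|(1-\tilde O)P_w\|_{\rm HS}^2+O(1).
\tag{B3}
$$

*Step 2: removal of the multipliers by symmetry.* Define the antiunitary map $(\Theta f)_y=\sigma^x\overline{f_{-1-y}}$, where $\sigma^x$ exchanges the two components. In momentum space it acts at each $k$ separately and commutes with $K(k)$. It therefore commutes with every $s_i$. It also commutes with $P_w$, and it satisfies

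$$
\Theta S\Theta^{-1}=-S,\qquad \Theta S_q\Theta^{-1}=-S_{-q}.
$$

For a lone point, $\|(1-\tilde O)P_w\|_{\rm HS}=\|\mathcal NP_w\|_{\rm HS}$ with $\mathcal N=s_1-Ss_3$. Since $\mathcal N+\Theta\mathcal N\Theta^{-1}=2s_1$, we get $\|\mathcal NP_w\|^2_{\rm HS}\ge4w_1$. With (B3), this proves the lemma when there is a lone point.

For a pair, the same equality of norms holds with $\mathcal N=s_2S_qs_1-Ss_3$. Now

$$
\mathcal N+\Theta\mathcal N\Theta^{-1}=s_2(S_q-S_{-q})s_1,
$$

so that

$$
2\|\mathcal NP_w\|_{\rm HS}\ge\|(S_q-S_{-q})s_1P_w\|_{\rm HS}.
$$

The projection on the right can be removed at a bounded cost, for two reasons. First, $U_q(k)$ is analytic and $|q|\le r$, so $S_q-S_{-q}$ is supported in a window $Cr$ up to an exponentially small Hilbert–Schmidt error. Second, Lemma 2(c) gives

$$
\|P_{Cr}\,s_1(1-P_w)\|_{\rm HS}^2\le Cr\cdot r^2/w\le C.
$$

Since $\|S_q-S_{-q}\|_{\rm HS}=\|S_{2q}-S\|_{\rm HS}$, Lemma 1 and (B3) yield

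$$
\|(1-O)P_w\|_{\rm HS}^2\ge c|q|-C.
\tag{B4}
$$

*Step 3: addition of the pairs.* Undo the shifts of origin. The windows of all the pairs provide at most $4nr^3$ unit vectors. Vectors from the same pair are orthogonal, and vectors from different pairs have overlaps $O(R^{-1/3})$ by Lemma 2(b). Their Gram matrix thus has norm at most 2 for large $T$. Summing (B4) gives

$$
\|1-O\|_{\rm HS}^2\ge\tfrac12\sum_{\rm pairs}(c|q|-C),
$$

and (A2) completes the proof. ∎

### 3. Gain from the commutator

For $p=(x,t)$ and $p_i=(x_i,t_i)$ with $t\ge t_1\ge\dots\ge t_n\ge0$, let

$$
D_n=[v(p_n),\dots[v(p_2),[v(p_1),a(p)]]\dots].
$$

**Lemma 4.** *Let $1\le n\le\lceil\ln T\rceil$. Suppose that the configuration $0,p,p_1,\dots,p_n$ has no lone point and that all its clusters are pairs. Then $|\tau(D_nb_0)|\le C^nT^{-1/70}$.*

*Proof.* Put $B=[v(p_1),a(p)]$. Suppose first that the partner of $p$ is not $p_1$. Its time is at most $t_1$, so $t-t_1\le r$. Since $|p-p_1|>R$, it follows that $|x-x_1|\ge R-r$. The Lieb–Robinson bound gives $\|B\|\le Ce^{-cR}$, which suffices.

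Now suppose that the partner is $p_1$, and move $p$ to the origin. Up to an error $Ce^{-cr}$, the operator $B$ is a traceless even polynomial in the Majoranas of a window $w=Cr$.

Expand the outer commutators and use cyclicity of the trace. Then expand the remaining operators in dressed spins. Dropping the dressings of range greater than $r$ costs $C^ne^{-cr}$. We are left with terms $\tau(B\mathcal G)$ of total weight at most $C^n$. Each $\mathcal G$ is an even Gaussian unitary made of dressed spins that are paired and lie farther than $R$ from the origin.

Let $O$ be the rotation of $\mathcal G$, and let $e$ lie in the window. Proceeding one factor at a time, Lemma 2(a) replaces each spin by its multiplier and Lemma 2(b) removes each dressing. Hence

$$
\|(O-s)e\|\le Cr^2R^{-1/6},
$$

where $s$ is the product of all the multipliers. The two multipliers of a pair at $p'$ differ only where $|y_{p'}|\le Cr$. By (B1), $\|(s-1)e\|\le Cn(r/R)^{1/4}$. Together these bounds give

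$$
\|[\mathcal G,\gamma(e)]\|\le Cr^2R^{-1/6}.
$$

Finally, average over conjugation by the group generated by the $4w$ Majoranas of the window. This changes $\mathcal G$ by at most $Cr^3R^{-1/6}$. The same average annihilates $B$, because every nonconstant even monomial anticommutes with each Majorana that it contains. The average is self-dual with respect to $\tau$, so

$$
|\tau(B\mathcal G)|\le Cr^3R^{-1/6}\le T^{-1/70}.\qquad ∎
$$

## Appendix C: Summation of the Dyson series

We now prove Theorem 1. Since $C^h_{ab}(-t)=C^h_{ba}(t)$, it is enough to consider $0\le t\le T$. Below, "negligible" means smaller than every power of $1/T$.

By the Lieb–Robinson bound, we may restrict the sum in $C^h_{ab}$ to $|x|\le CT$ and then restrict $V$ to a larger interval of length $CT$. Both errors are negligible. All points now lie in a box of measure at most $CT^2$, where we sum over positions and integrate over times. Also, $\|V\|\le CT$.

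Iterating Duhamel's formula $N=\lceil\ln T\rceil$ times gives

$$
\alpha^h_t(a_x)=a(p)+\sum_{n=1}^N(ih)^n\!\int\! D_n+(ih)^{N+1}\!\int_0^t\!ds\;\alpha^h_s\alpha^0_{-s}\big([\alpha^0_s(V),\mathcal R_s]\big).
\tag{C1}
$$

The integrals of $D_n$ run over time-ordered points $p_1,\dots,p_n$. The operator $\mathcal R_s$ is the integral of $D_N$ with the additional restriction $t_N\ge s$.

### 1. Counting configurations

Fix one point, the *root*, and integrate over $m\le3\ln T$ labeled points. Configurations with a lone point contribute at most $(CT^2)^me^{-cw_1}$, which is negligible even after multiplication by $C^m$.

For the other configurations we use the weight $\varpi^{1/2}\ge\varpi$. With one of its points fixed, a pair has integrated weight at most $C$. A cluster of $i\ge3$ points is spanned by a tree with edges of length at most $R$. By Cayley's formula, its volume with one point fixed is at most $(i-1)!\,(CR^2)^{i-1}$.

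Form the exponential generating function in the number of integrated points, and evaluate it at $z=\sqrt m/T$. The clusters contribute as follows.

| Cluster | Contribution |
|---|---|
| Pair containing the root | $\le Cz$ |
| Larger cluster containing the root | $\le CR^4z^2\le zT^{-1/2}$ |
| Pair not containing the root | $\le CT^2z^2=Cm$ |
| Larger cluster not containing the root | $\le CT^2R^4z^3\le T^{-1/2}$ |

The last two rows are exponentiated. All coefficients are nonnegative, so the coefficient of $z^m$ is at most $z^{-m}$ times the value of the generating function. It follows that

$$
\frac1{m!}\int\varpi^{1/2}\le C^mz^{1-m}\times\begin{cases}1&\text{if all clusters are pairs},\\ T^{-1/2}&\text{if some cluster is larger}.\end{cases}
\tag{C2}
$$

### 2. The main terms

Multiply the $n$th term of (C1) by $b_0$, take the absolute value of the trace, and integrate over $p$. The root is the origin, and $m=n+1$.

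If all clusters are pairs, the geometric mean of Lemmas 3 and 4 gives

$$
|\tau(D_nb_0)|\le C^nT^{-1/140}\varpi^{1/2}.
$$

In the remaining cases we use Lemma 3 alone. These majorants are symmetric in $p_1,\dots,p_n$, so time ordering supplies a factor $1/n!$. By (C2), the sum of all the main terms is at most

$$
T^{-1/140}\sum_{n\ge1}\Big(\frac{C|h|T}{\sqrt n}\Big)^n\le CT^{-1/140}e^{C(hT)^2}=T^{-1/140+o(1)},
$$

up to negligible terms. The last equality uses $(hT)^2\le(\ln T)^{2/3}$.

### 3. The remainder

The norm $\|Y\|_2=\tau(Y^\dagger Y)^{1/2}$ is invariant under both evolutions, and

$$
\|[\alpha_s^0(V),\mathcal R_s]\|_2\le CT\|\mathcal R_s\|_2 .
$$

The square $\|\mathcal R_s\|_2^2$ is an integral of correlators with $2N$ integrated points and two further points that coincide at $p$. We apply Lemma 3 and treat the coinciding points as the root. The root may now have no other neighbor, so its factor in the generating function is bounded by $C$ instead of $Cz$. Up to a negligible term,

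$$
\|\mathcal R_s\|_2^2\le C^N\frac{(2N)!}{(N!)^2}\Big(\frac T{\sqrt N}\Big)^{2N}\le\Big(\frac{CT}{\sqrt N}\Big)^{2N}.
$$

We apply the Cauchy–Schwarz inequality to the trace against $b_0$, sum over $x$, and integrate over $s$ and $t$. The remainder then contributes at most

$$
CT^4\Big(\frac{C|h|T}{\sqrt N}\Big)^N\le CT^4\big(C(\ln T)^{-1/6}\big)^{\ln T},
$$

which is negligible. The total error is at most $T^{-1/140+o(1)}$, and Theorem 1 follows. ∎
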